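\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{remark}
\newtheorem*{org}{Organization}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\title[G-spaces with convex balls]{An elementary proof that G-spaces with convex balls are manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujioka and Gu proved that a Busemann G-space whose small metric balls are convex is a topological manifold.
We give a short proof from the axioms, using only compactness and the Baire category theorem.
The chart is given by a minimal family of distance functions, and is inverted by minimizing one of them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

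Busemann's \emph{G-spaces} \cite{Bu55} are the proper geodesic spaces in which shortest paths can be prolonged locally and never branch (Definition \ref{dfn:g}).
He raised two questions about their topology, both of which are still open:
\begin{enumerate}
\item Must a G-space have finite topological dimension?
\item If it does, must it be a topological manifold?
\end{enumerate}

The answer to (2) is affirmative up to dimension four (\cite{Bu55,Kr68,Th96}).
Both answers are affirmative under various curvature assumptions, for instance nonpositive curvature in Busemann's sense (\cite{An14,FGtop}; see also \cite{FGfin}).
Under the weaker assumption that small balls are convex, Berestovskii \cite{Be77} settled (1) in 1977, and Fujioka--Gu \cite[Theorem 1.1]{FG} recently settled (2).
The purpose of this note is to give a simpler proof of their theorem.

\begin{thm}[Fujioka--Gu]\label{thm:main}
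Let $X$ be a G-space.
Suppose that for each $p\in X$ there is $r>0$ such that all closed balls with center $p$ and radius at most $r$ are convex.
Then $X$ is a topological manifold.
\end{thm}

As in \cite{FG}, the radius $r$ may depend arbitrarily on $p$, and the convexity need not be strict.
Our proof uses the assumption only for a nonmeager set of centers $p$, so it also covers the version in \cite[Remark 2.3]{FG}, where $p$ ranges over a nonempty open set.

The proof in \cite{FG}, the only earlier one we know of, starts from Berestovskii's local embedding by finitely many distance functions.
Ivanov's Helly theorem \cite{Iv14} reduces the number of functions to the topological dimension of $X$.
The image of the resulting embedding is open because finite-dimensional G-spaces are homology manifolds (\cite{Th96,BHR11}), for which invariance of domain holds (\cite{Bre97}).
We need none of these three theorems, and no dimension theory or algebraic topology.

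Our argument runs as follows.
Berestovskii's construction gives finitely many distance functions and an open set $U$ such that, in passing from any point of $U$ to any other, at least one of the functions increases.
Choose such a family $f_0,\dots,f_n$ with as few members as possible, allowing $U$ to vary.
By minimality, after shrinking $U$, any $n$ of these functions can be decreased simultaneously from any point of $U$.
Now minimize $f_0$ subject to $f_1\le t_1,\dots,f_n\le t_n$.
If one of the constraints were slack at the minimum, we could decrease all the other functions, $f_0$ among them.
So the minimum point solves $f_1=t_1,\dots,f_n=t_n$, and this shows that $(f_1,\dots,f_n)$ is an open map.

\begin{rem}\label{rem:credit}
The idea of parametrizing a simplex by solutions of minimization problems goes back to Kleiner's barycentric simplices \cite{Kl99}.
The closest result to our Lemma \ref{lem:open} is the theorem on barycentric simplices of Alexander--Kapovitch--Petrunin \cite{AKP11}: for an array of strongly convex functions, the barycentric simplex with its faces removed is homeomorphic to an open subset of Euclidean space.
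Minimizing one function under upper bounds on the others is the $\epsilon$-constraint method of multiobjective optimization \cite{HLW71}.
Our contribution is the observation that, for a minimal family, this method needs only the convexity of balls and produces an \emph{open} subset of $X$ (Lemmas \ref{lem:min} and \ref{lem:open}).
The other lemmas are essentially known.
We indicate their sources and prove them all.
\end{rem}

\begin{org}
Section \ref{sec:pre} reduces the theorem to finding a single chart and puts the convexity assumption in a convenient form.
The chart is constructed in Section \ref{sec:prf}.
\end{org}

\section{Preliminaries}\label{sec:pre}

We write $d$ for the metric, and $B(p,r)$ and $\bar B(p,r)$ for open and closed balls.
A metric space is \emph{proper} if its closed balls are compact, and \emph{geodesic} if any two points are the ends of a \emph{shortest path}, that is, of an isometrically embedded interval.
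The notation $(x\,z\,y)$ means that $x,z,y$ are distinct and $d(x,z)+d(z,y)=d(x,y)$.
In a geodesic space, this holds exactly when $z$ is an interior point of a shortest path from $x$ to $y$.
To \emph{move $x$ toward $y$} is to replace $x$ by such a point $z$, which can be taken as close to $x$ as we wish.

\subsection{G-spaces}\label{sec:g}

\begin{dfn}\label{dfn:g}
A \emph{G-space} is a proper geodesic space $X$ with the following properties.
\begin{itemize}
\item[(G1)] For each $o\in X$ there is $\rho=\rho(o)>0$ such that, for distinct $x,y\in B(o,\rho)$ and $0<s\le\rho$, some point $z$ satisfies $(x\,y\,z)$ and $d(y,z)=s$.
\item[(G2)] If $(x\,y\,z)$, $(x\,y\,z')$ and $d(y,z)=d(y,z')$, then $z=z'$.
\end{itemize}
\end{dfn}

Busemann's extension axiom (\cite{Bu55}, \cite[Definition 2.1]{BHR11}) does not prescribe $s$, but if it holds on $B(o,2\rho)$, then (G1) holds with $\rho$.
Indeed, among the points $z\in\bar B(y,s)$ with $d(x,z)=d(x,y)+d(y,z)$, take one farthest from $y$.
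If $d(y,z)<s$, a short extension of a shortest path from $x$ to $z$ would give a farther one.

G-spaces are topologically homogeneous (\cite{Th96}, \cite[Corollary 3.12]{BHR11}).
We need only the following consequence, which comes directly from the antipodal map of \cite[Proposition 5.3]{BHR11}.

\begin{lem}\label{lem:hom}
If one point of a G-space $X$ has a neighborhood homeomorphic to an open subset of $\mathbb R^n$, then every point does.
\end{lem}

\begin{proof}
The set $M$ of such points is open and $X$ is connected, so it suffices to show that $M$ is closed.
Let $o$ be a limit point of $M$, and put $\rho:=\rho(o)$.
Choose $a\in M$ with $0<d(o,a)<\rho$, and let $m$ be a midpoint of $o$ and $a$.
Then $D:=\bar B(m,\rho/2)\subset B(o,\rho)$.
By (G1) and (G2), for each $x\in D$ there is exactly one $x'\in D$ with
\[d(m,x)=d(m,x')=\tfrac12d(x,x').\]
This relation is symmetric and closed, so $x\mapsto x'$ is an involution of the compact set $D$ with closed graph, hence a homeomorphism.
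It preserves the open ball $B(m,\rho/2)$ and exchanges the points $a$ and $o$ of this ball.
Thus $o\in M$.
\end{proof}

\subsection{Convex balls}\label{sec:conv}

A subset of $X$ is \emph{convex} if it contains every shortest path whose ends it contains.
The next lemma combines the Baire argument of \cite[Lemma 2.2]{FG} with Busemann's passage from convexity to strict convexity \cite[(20.5)]{Bu55}.
Doing the two steps together shortens the proof, since a dense set of good centers is then enough.

\begin{lem}\label{lem:conv}
Let $X$ be as in Theorem \ref{thm:main}.
There is a ball $B=B(o,R)$ with $0<2R\le\rho(o)$ such that
\begin{equation}\label{eq:conv}
d(p,z)<\max\{d(p,x),d(p,y)\}\quad\text{whenever $p,x,y\in B$ and $(x\,z\,y)$.}
\end{equation}
In particular (taking $p=o$), $B$ is convex.
\end{lem}

\begin{proof}
Let $Q_k$ be the set of centers for which all closed balls of radius at most $1/k$ are convex.
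The sets $Q_1,Q_2,\dots$ cover $X$, so by the Baire category theorem the closure of some $Q_k$ contains a ball $B=B(o,R)$.
Decrease $R$ so that $2R\le\min\{\rho(o),1/k\}$.

Suppose that \eqref{eq:conv} fails for some $p,x,y,z$.
Then $z\neq p$, since $x\neq y$.
Also $z\in B(o,2R)$, since $z$ is within distance $R$ of $x$ or $y$.
So (G1) gives $q\in B$ with $(z\,p\,q)$, and
\[d(q,x)\le d(q,p)+d(p,x)\le d(q,p)+d(p,z)=d(q,z).\]
Equality throughout would give $(q\,p\,x)$ and $d(p,x)=d(p,z)$, hence $x=z$ by (G2), which is false.
The same applies to $y$, and therefore
\[\max\{d(q,x),d(q,y)\}<d(q,z).\]
This strict inequality survives when $q$ is replaced by a nearby point of $Q_k\cap B$.
The closed ball around this point of radius $\max\{d(q,x),d(q,y)\}<1/k$ then contains $x$ and $y$ but not $z$.
This contradicts the definition of $Q_k$.
\end{proof}

\section{Proof}\label{sec:prf}

Throughout this section, $X$ is as in Theorem \ref{thm:main} and $B=B(o,R)$ is the ball of Lemma \ref{lem:conv}.
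We may assume that $X$ has more than one point, and hence no isolated points.

\subsection{Separating sets}\label{sec:sep}

\begin{dfn}\label{dfn:sep}
A finite set $P\subset B$ \emph{separates} a set $U\subset B$ if for every \emph{ordered} pair $(x,y)$ of distinct points of $U$, there is $p\in P$ with $d(p,x)<d(p,y)$.
\end{dfn}

Clearly $P$ then separates every subset of $U$.
The following lemma is Berestovskii's \cite{Be77}, in the ordered form of \cite[Lemma 3.1]{FG}.

\begin{lem}\label{lem:sep}
Some finite subset of $B$ separates $B(o,r)$, where $r:=R/4$.
\end{lem}

\begin{proof}
Choose a finite set $P\subset\bar B(o,3r)$ such that the open $r$-balls centered in $P$ cover $\bar B(o,3r)$.
Given distinct $x,y\in B(o,r)$, use (G1) to find $z$ with $(y\,x\,z)$ and $d(x,z)=2r$.
Then $z\in B(o,3r)$, so $d(p,z)<r$ for some $p\in P$, and consequently $d(p,x)>r>d(p,z)$.
But $d(p,x)<\max\{d(p,y),d(p,z)\}$ by \eqref{eq:conv}.
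Hence $d(p,x)<d(p,y)$.
\end{proof}

Among all pairs $(P,U)$ such that $U\subset B$ is nonempty and open and $P$ separates $U$, fix one for which $P$ has the fewest points.
Write
\[P=\{p_0,\dots,p_n\},\qquad f_i:=d(p_i,\cdot).\]
Note that $n\ge1$, because $U$ contains distinct points $x,y$, and the pairs $(x,y)$ and $(y,x)$ require different points of $P$.

\begin{lem}\label{lem:min}
After replacing $U$ by a nonempty open subset, there are $q_0,\dots,q_n\in B\setminus U$ such that moving any point of $U$ toward $q_j$ strictly decreases $f_i$ for every $i\neq j$.
\end{lem}

\begin{proof}
We treat $j=0,\dots,n$ in turn.
By minimality, $P\setminus\{p_j\}$ does not separate the current set $U$.
So there are distinct $x,y\in U$ with $f_i(y)\le f_i(x)$ for all $i\neq j$.
Let $q_j\in B$ be a midpoint of $x$ and $y$.
By \eqref{eq:conv}, $f_i(q_j)<f_i(x)$ for all $i\neq j$.
Replace $U$ by
\[\{u\in U\mid f_i(q_j)<f_i(u)\text{ for all }i\neq j\}.\]
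This set is open, contains $x$, and does not contain $q_j$.
If $u$ belongs to it and $(u\,z\,q_j)$, then \eqref{eq:conv} gives $f_i(z)<f_i(u)$ for all $i\neq j$.
This property is unaffected by the later shrinkings of $U$.
\end{proof}

\subsection{Manifoldness}\label{sec:mani}

With $U$ as in Lemma \ref{lem:min}, consider the continuous map
\[F:=(f_1,\dots,f_n):U\to\mathbb R^n.\]

\begin{lem}\label{lem:open}
The map $F$ is injective and open.
\end{lem}

\begin{proof}
Injectivity is seen as in \cite[Lemma 3.5]{FG}.
For distinct $x,y\in U$, separation gives indices $i,j$ with $f_i(x)<f_i(y)$ and $f_j(y)<f_j(x)$.
They cannot both be $0$, so $F(x)\neq F(y)$.

For openness, let $x\in U$ and $D:=\bar B(x,\delta)\subset U$ with $\delta>0$.
We must show that $F(D)$ is a neighborhood of $F(x)$.
Subtracting constants, we may assume that $f_i(x)=0$ for $0\le i\le n$.
Separation then says that $\max_{0\le i\le n}f_i$ is positive on $U\setminus\{x\}$.
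By compactness, there is $\epsilon>0$ such that
\begin{equation}\label{eq:bdry}
\max_{0\le i\le n}f_i>\epsilon\quad\text{on }D\setminus B(x,\delta).
\end{equation}
Moving $x$ slightly toward $q_0$, we obtain $w\in D$ with $f_0(w)<\epsilon$ and $f_i(w)<0$ for $1\le i\le n$.
We claim that $F(D)$ contains the box
\[T:=\prod_{i=1}^n\,(f_i(w),\epsilon),\]
which is a neighborhood of $F(x)=0$.

Given $t=(t_1,\dots,t_n)\in T$, let $y$ be a minimum point of $f_0$ on the compact set
\[K:=\{u\in D\mid f_i(u)\le t_i\text{ for }1\le i\le n\},\]
which contains $w$.
Then $f_0(y)\le f_0(w)<\epsilon$ and $f_i(y)\le t_i<\epsilon$ for $i\ge1$, so $y\in B(x,\delta)$ by \eqref{eq:bdry}.
Suppose that $f_j(y)<t_j$ for some $j\ge1$, and move $y$ slightly toward $q_j$.
By continuity, the new point still lies in $D$ and satisfies $f_j<t_j$.
By Lemma \ref{lem:min}, all the other functions, including $f_0$, have strictly decreased.
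The new point thus lies in $K$ and has a smaller value of $f_0$, a contradiction.
Hence $F(y)=t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:open}, $F$ is a homeomorphism from the nonempty open set $U$ onto an open subset of $\mathbb R^n$.
By Lemma \ref{lem:hom}, $X$ is locally homeomorphic to $\mathbb R^n$ at every point.
As a proper metric space, $X$ is Hausdorff and second countable, so it is a topological $n$-manifold.
\end{proof}

We end with two comments, which are not needed for the proof.

\begin{rem}
In Euclidean space, a finite set $P$ separates an open set $U$ exactly when $U$ lies in the convex hull of $P$ (cf.\ \cite[Remark 3.6]{FG}).
A minimal $P$ is thus the vertex set of a full-dimensional simplex.
In \cite{FG}, the number of vertices is bounded in advance by the dimension of $X$, and this is the role of the Helly theorem.
Here the number of vertices is whatever minimality makes it, and the dimension is read off at the end.
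The chart consists of distance functions, just as in \cite{FG}, so it can also serve as the starting point for \cite[Corollaries 1.2 and 1.3]{FG}.
\end{rem}

\begin{rem}
Axiom (G2) was used only in Section \ref{sec:pre}, and \eqref{eq:conv} remains true when $R$ is decreased.
Lemmas \ref{lem:sep}--\ref{lem:open} therefore prove the following statement, in which geodesics may branch.
If a proper geodesic space satisfies (G1), and each of its points is the center of a ball on which \eqref{eq:conv} holds, then the points with a Euclidean neighborhood (of varying dimension) form a dense open set.
This bears on the singular spaces with strictly convex balls proposed for study in \cite[Remark 3.8]{FG}.
\end{rem}

\end{document}
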